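\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\leftarrow}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\Gpa}{G_{pa}(n,\mu)}
\newcommand{\Gua}{G_{ua}(n,\mu)}

\title{Simple Proofs for Average-Case Local Computation of Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Cao, Marcussen, Pyne, Rubinfeld, Shapira and Tauber showed that an
\ER{} graph of expected degree $n^\delta$ has a $(2/\delta+5)$-spanner with
$n+o(n)$ edges whose membership queries take one probe to a sorted adjacency
list. Their proof rests on a theorem about the diameter of random graphs. We
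replace that theorem by a one-paragraph induction, whose only probabilistic
estimate is that $4\log(n)/p$ given pairs of vertices are very likely to
include an edge.

We also give short proofs of the three companion theorems, for sparse \ER{}
graphs, preferential attachment and uniform attachment. Every guarantee is
matched or slightly improved, and the only result we import is the Chernoff
bound.
\end{abstract}

\section{Introduction and Our Results}

A user of a huge graph may need only a few bits of the solution to a problem on
it. Local computation algorithms~\cite{RTVX11,ARVX12} produce these bits on
demand, each time reading a small part of the graph. Biswas et al.~\cite{BCM}
proposed studying such algorithms on random inputs.

\begin{definition}
A \textbf{Local Computation Algorithm (LCA)} answers queries about a solution
using probes to the input $G$ and a fixed random tape. It remembers nothing
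between queries, and all its answers must agree with one valid solution. An
\textbf{average-case LCA} for a distribution on $n$-vertex graphs must meet
this requirement with probability at least $1-1/n$. Its \textbf{probe
complexity} is the number of probes it needs per query.
\end{definition}

\begin{definition}
A spanning subgraph $H\subseteq G$ is a \textbf{$k$-spanner}, or has
\textbf{stretch} $k$, if $\mathrm{dist}_H(u,v)\le k\cdot\mathrm{dist}_G(u,v)$
for all $u,v$. An LCA gives access to $H$ if it decides whether a queried edge
of $G$ belongs to $H$.
\end{definition}

On worst-case graphs, even access to a sparse connected subgraph costs
$\Omega(\sqrt n)$ probes~\cite{LRR20}. The main result of~\cite{BCM} is that
random graphs allow far better spanner LCAs. It consists of a leading theorem
for \ER{} graphs and three companion theorems, and we reprove all four. We do
not treat the separate result of~\cite{BCM} on generating a random graph
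jointly with a maximal independent set.

\subsection{Our Results: The \ER{} Model}

The leading theorem is the following. It is stated in~\cite{BCM} with stretch
$2/\delta+5$.

\begin{theorem}\label{thm:ER}
Fix $\delta\in(0,1]$ and let $np=n^\delta$. Some average-case LCA for
$G\la G(n,p)$ gives access to a $(\lceil 2/\delta\rceil+3)$-spanner with
$n+o(n)$ edges. Its probe complexity is $1$ if adjacency lists are sorted, and
$O(\min\{n^\delta,n^{1-\delta}\log n\})$ if they are not.
\end{theorem}

The algorithm is that of~\cite{BCM}, with a different number of centers. The
difficulty lies in the stretch, which is obtained there by quoting the
classical bound on the diameter of a random graph
(\cite{Bol81}, \cite[Theorem 7.1]{FK15}). Our stretch bound uses no quoted
result, not even a concentration inequality.

The second theorem gives up the stretch bound and reaches to within a constant
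factor of the connectivity threshold.

\begin{theorem}\label{thm:SSS}
Let $p\ge 6\log(n)/n$ and $\Delta=np$. Some average-case LCA for
$G\la G(n,p)$ gives access to a connected spanning subgraph with $n+o(n)$
edges, and has probe complexity $O(\Delta\log n)$.
\end{theorem}

In~\cite{BCM} this is shown for $p\ge7\log(n)/n$, with
$O(\Delta\,\mathrm{polylog}\,n)$ probes. That proof simulates a four-round
leader election, and partitions all graphs according to what the first three
rounds reveal. We need neither the election nor the partition.

Peng and Wang~\cite{PW26} recently adapted the same partitioning method to
obtain an exact spanning tree of $G(n,n^{\delta-1})$ with
$\widetilde O(n^{(1-\delta)/2})$ probes. Their theorem neither implies nor
follows from the two above.

\subsection{Our Results: The Preferential and Uniform Attachment Models}

In these models the vertices arrive one by one, and each newcomer creates $\mu$
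random edges (see Section~\ref{sec:prelims}). The algorithm is not told the
order of arrival. We write $d_v$ for the degree of $v$.

\begin{theorem}\label{thm:PA}
There is a constant $c$ such that for $\mu\ge c\log n$, some average-case LCA
for $G\la\Gpa$ gives access to an $O(\log n)$-spanner with $n-1$ edges. A query
$(u,v)$ takes time $O(d_u+d_v)$. This is $O(\mu\sqrt n)$ for every query and
$O(\mu\log n)$ on average over the queries.
\end{theorem}

\begin{theorem}\label{thm:UA}
There is a constant $c$ such that for $\mu\ge c\log^2 n$, some average-case LCA
for $G\la\Gua$ gives access to an $O(\log n)$-spanner with $n+O(1)$ edges. Let
$D=\mu(\mathsf H_{n-1}-\mathsf H_6)+\mu/2$, where
$\mathsf H_m=\sum_{j\le m}1/j$. A query $(u,v)$ takes time $O(1)$ if
$\min\{d_u,d_v\}>D$, and $O(d_u+d_v)$ otherwise. This is $O(\mu\log n)$ for
every query and $O(\mu)$ on average over the queries.
\end{theorem}

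Both algorithms are from~\cite{BCM}, where the average in Theorem~\ref{thm:PA}
is stated as $O(\mu\log^3n)$. The idea of climbing to vertices of high degree
was used earlier for root finding~\cite{BBCKL12,FP17}. The two models are
analyzed separately in~\cite{BCM}, one through the tail bounds of Dreier,
Kuinke and Rossmanith~\cite{DKR18}, and the other through Poisson approximation
and a hierarchy of centers. We use one lemma for both, together with a direct
degree estimate for each.

\section{Proof Overviews}

\subsection{Spanners for \ER{}}

The spanner consists of all edges among a small set of centers, and the edge
from each other vertex to its smallest neighbor. We arrange the centers in a
cycle of $k$ layers of size $q^k$, and search once around the cycle from a
vertex of the first layer.

Growing a neighborhood step by step is the usual way to bound a diameter
(see~\cite{Bol81,FK15}), and one usually tracks its size by concentration
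inequalities. We instead cut layer $i$ into $q^i$ equal blocks, and ask only
that the search hit every block. At each step the guaranteed number of reached
vertices grows by a factor $q$, and the blocks shrink by the same factor. So
every block has $q^{k-1}$ chances to be hit, and one estimate serves all steps.
When the search returns to the first layer, the blocks are single vertices.

\subsection{Sparse Connected Subgraphs for \ER{}}

We keep the outline of~\cite{BCM}: subsample, build a forest, let one vertex of
each tree keep many edges, and take a union bound over cuts. The work there
goes into finding pairs that the forest has not exposed. We avoid this by the
classical device of two-round exposure (see~\cite{JLR00}), which splits off two
independent random graphs from $G$. The forest is a depth-two breadth-first
search in the first graph, and its roots keep their edges in the second.

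\subsection{Spanners for Preferential and Uniform Attachment}

Each vertex keeps the edge to its neighbor of highest degree. In both models,
degrees determine arrival times up to a constant factor, and every late vertex
has a much earlier neighbor. So each step along a kept edge halves the arrival
time, until we reach the first few vertices, which form a clique.

\section{Preliminaries}\label{sec:prelims}

Logarithms are natural unless a base is shown, and $n$ is sufficiently large.
An event holds \emph{with high probability} (whp) if it fails with probability
$o(1/n)$. Thus any constant number of such events hold together with
probability at least $1-1/n$. Only Theorem~\ref{thm:SSS} uses the random tape.
There, as in~\cite{BCM}, probabilities are over both the graph and the tape.

\paragraph{Access Model.}
The vertex set is $[n]$, and $\Gamma(v)$ is the set of neighbors of $v$ other
than $v$ itself. The probe \texttt{Exists}$(u,v)$ tests adjacency,
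\texttt{Deg}$(v)$ returns $d_v$, and \texttt{Nbr}$(v,i)$ returns entry $i$ of
the adjacency list of $v$. Our bounds on the work hold whp, for all queries at
once. Stopping any query that exceeds the per-query bound enforces that bound
on every input, and whp changes no answer.

In a multigraph, degrees count multiplicity and a loop counts twice. Each copy
of an edge is a separate query, and to keep an edge means to keep its first
copy.

\paragraph{Graph Models.}
In $G(n,p)$, each pair of vertices is an edge independently with probability
$p$. In the attachment models, round $i$ adds a vertex $v_i$ and then $\mu$
edges at $v_i$, one at a time. We call $i$ the \textbf{arrival time} of $v_i$.
\begin{itemize}
\item In \textbf{preferential attachment}, $\Gpa$, suppose that $s$ edges are
already present. The next edge goes to a given earlier vertex of current degree
$d$ with probability $d/(2s+1)$. With the remaining probability it is a loop at
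$v_i$.
\item In \textbf{uniform attachment}, $\Gua$, each edge goes to an independent,
uniformly random earlier vertex. Round $1$ adds no edges.
\end{itemize}

\paragraph{Concentration.}
We use the Chernoff bound in the following form.

\begin{fact}[see {\cite[Chapter 2]{JLR00}}]\label{fct:chernoff}
Let $X$ be a sum of independent indicators with $\E X\le\lambda$. For
$0<a\le\lambda$ we have $\Pr[|X-\E X|\ge a]\le2e^{-a^2/(3\lambda)}$. In
particular, if $\lambda\ge9\log n$ then $\Pr[X\ge2\lambda]\le2n^{-3}$.
\end{fact}

\section{Spanners for \ER{} Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
Set
\[
k=\lceil2/\delta\rceil+1\ge3,\qquad
q=\bigl\lceil(4\log(n)/p)^{1/(k-1)}\bigr\rceil,\qquad L=q^{k-1}.
\]
Then $L=O(\log(n)/p)$, because $k$ is a constant. Also $pL\ge4\log n$, so
\begin{equation}\label{eq:hit}
\Pr[\text{none of $L$ given pairs is an edge}]=(1-p)^L\le n^{-4}.
\end{equation}
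The \textbf{centers} are $C=\{1,\dots,kq^k\}$. For an edge $(u,v)$ of $G$ with
$u>v$, let
\[
(u,v)\in H\iff u\in C\ \text{ or }\ v=\min\Gamma(u).
\]

\paragraph{Sparsity.}
We have $|C|=kqL$ and $q^2\le L^\delta$. So the expected number of edges inside
$C$ is at most
\[
|C|^2p\le k^2L^{2+\delta}p=O(n^{1-\delta^2}\log^3n)=o(n).
\]
(In particular $|C|\le n$.) By Fact~\ref{fct:chernoff}, whp there are $o(n)$
such edges. Each vertex outside $C$ accounts for at most one further edge.

\paragraph{Diameter.}
Cut $C$ into consecutive layers $V_0,\dots,V_{k-1}$ of size $q^k$, and put
$V_k=V_0$. By~\eqref{eq:hit}, whp every $u\notin V_0$ has
$\min\Gamma(u)\le L$, and so is joined to $V_0$ by an edge of $H$.

Fix $s\in V_0$. Let $R_0=\{s\}$, and for $1\le i\le k$ let $R_i$ be the set of
vertices of $V_i$ with a neighbor in $R_{i-1}$. We show inductively that
$|R_i|\ge q^i$. Since $k\ge3$, the $k$ steps examine disjoint sets of pairs, so
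the edges between $V_{i-1}$ and $V_i$ are independent of $R_{i-1}$. Condition
on $R_{i-1}$, and suppose $|R_{i-1}|\ge q^{i-1}$. Cut $V_i$ into $q^i$ blocks
of size $q^{k-i}$. Each block forms at least
\[
q^{i-1}\cdot q^{k-i}=L
\]
pairs with $R_{i-1}$. By~\eqref{eq:hit}, except with probability
$q^in^{-4}\le n^{-3}$, every block meets $R_i$, and hence $|R_i|\ge q^i$.

A union bound over $i$ and $s$ shows that whp $R_k=V_0$ for every $s\in V_0$.
Any two vertices of $V_0$ are then within distance $k$ in $H$. So $H$ has
diameter, and therefore stretch, at most $k+2=\lceil2/\delta\rceil+3$.

\paragraph{Local Implementation.}
Testing whether $u\in C$ takes no probes, so we only need to find
$\min\Gamma(u)$ for $u\notin C$. If the lists are sorted, it is
\texttt{Nbr}$(u,1)$. Otherwise we use the cheaper of two methods. The first
reads the list of $u$, and by Fact~\ref{fct:chernoff} whp all lists have length
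at most $2n^\delta$. The second probes
\texttt{Exists}$(u,1),\dots,$\texttt{Exists}$(u,L)$, where
$L=O(n^{1-\delta}\log n)$.
\end{proof}

\section{Sparse Connected Subgraphs for \ER{}}

\begin{proof}[Proof of Theorem~\ref{thm:SSS}]
Write $\ell=\log n$, $p_1=\ell/n$ and $p_2=5\ell/n$. Using the tape, give each
pair of vertices an independent label, equal to $\{1\}$, $\{2\}$ or $\{1,2\}$
with probabilities
\[
p_1(1-p_2)/p,\qquad(1-p_1)p_2/p,\qquad p_1p_2/p,
\]
and empty otherwise. This is possible because $p\ge p_1+p_2$. Let $G_i$ consist
of the edges of $G$ whose label contains $i$. Then $G_1$ and $G_2$ are
independent, and $G_i$ is distributed as $G(n,p_i)$.

Let $t=\lceil n/\ell^{3/2}\rceil$. The \textbf{level} of a vertex is its
distance in $G_1$ from $[t]$, possibly infinite. We form $H$ by two rules.
\begin{enumerate}
\item A vertex of level $1$ or $2$ keeps the edge to its \textbf{parent}, its
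smallest $G_1$-neighbor in the previous level.
\item Every other vertex is a \textbf{root}, and keeps all its edges in $G_2$.
\end{enumerate}
The first rule gives a spanning forest $F$, determined by $G_1$, with exactly
one root in each tree.

\paragraph{Connectivity.}
Fix any $G_1$. If $H$ is disconnected, it has a component $S$ with $|S|\le n/2$.
This component is a union of $j\ge1$ trees of $F$. Its $j$ roots form at least
$jn/2$ pairs with vertices outside $S$, and none of these pairs is in $G_2$.
There are at most $n^j$ unions of $j$ trees, so
\[
\Pr[H\text{ is disconnected}]\le\sum_{j\ge1}n^je^{-p_2jn/2}
=\sum_{j\ge1}n^{-3j/2}=o(1/n).
\]

\paragraph{Subgraph Size.}
We apply Fact~\ref{fct:chernoff} three times. Each vertex outside $[t]$ has
level $1$ independently with probability $1-(1-p_1)^t=(1+o(1))/\sqrt\ell$. So
whp at least $n/(2\sqrt\ell)$ vertices have level $1$.

Condition on the $G_1$-edges touching $[t]$, and suppose this bound holds. Each
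vertex of level greater than $1$ has no $G_1$-neighbor in level $1$,
independently of the others, with probability at most
$e^{-\sqrt\ell/2}\le t/n$. So whp at most $2t$ vertices have level greater than
$2$, and there are at most $3t$ roots.

Given such a $G_1$, the expected number of $G_2$-edges touching a root is at
most $3tnp_2=15t\ell$. Hence whp $H$ has at most
$n+30t\ell=n+O(n/\sqrt{\log n})$ edges.

\paragraph{Local Implementation.}
The adjacency lists of $v$ and of its $G_1$-neighbors tell us whether $v$ is a
root, and if not, which vertex is its parent. This information for both
endpoints, with the label of the edge, answers a query. By
Fact~\ref{fct:chernoff}, whp all degrees are at most $4\Delta$ in $G$ and at
most $18\ell$ in $G_1$. So a query takes $O(\Delta\log n)$ probes.
\end{proof}

\section{Spanners on Preferential and Uniform Attachment Graphs}

Order the vertices by degree, breaking ties by ID, and let $h(v)$ be the
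highest vertex of $\Gamma(v)$ in this order. It can be found in time $O(d_v)$.
Let $T$ be the subgraph formed by the edges $(v,h(v))$. Then membership of
$(u,v)$ in $T$ is decided in time $O(d_u+d_v)$. Both models have at least
$(n-1)\mu$ edges, so the average of $d_u+d_v$ over the queries is at most
\begin{equation}\label{eq:avg}
\frac1{(n-1)\mu}\sum_vd_v^2.
\end{equation}

\subsection{Main Structural Lemma}

Say that $G$ is \textbf{$K$-separated} if $d_{v_i}<d_{v_j}$ whenever $i\ge Kj$.

\begin{lemma}\label{lem:climb}
Fix an integer $K\ge2$ and let $\mu\ge24K\log n$. In either model, if $G$ is
whp $K$-separated, then whp $T$ is a spanning tree of diameter $O(\log n)$.
\end{lemma}

\begin{proof}
Whatever the past, an edge added in round $i$ goes to a given earlier vertex
with probability at least $1/(2i)$. For preferential attachment this is because
$d\ge\mu$ and $2s+1\le2i\mu$. So $v_i$ misses a given set of $m$ earlier
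vertices with probability at most $e^{-\mu m/(2i)}$, which is at most $n^{-3}$
if $m\ge i/(4K)$. Hence whp
\begin{enumerate}
\item[(a)] each $v_i$ with $i>2K$ has a neighbor $v_j$ with $j\le i/(2K)$, and
\item[(b)] the vertices $v_1,\dots,v_{2K}$ form a clique.
\end{enumerate}

Assume (a), (b) and $K$-separation, and let $v^*$ be the highest vertex of $G$.
Its degree is at least that of $v_1$, so it arrived before time $K$. If $i>2K$,
then $h(v_i)$ has degree at least that of the vertex $v_j$ in (a), so it
arrived before time $Kj\le i/2$. If $i\le2K$ and $v_i\ne v^*$, then
$h(v_i)=v^*$ by (b). Thus iterating $h$ leads from any vertex to $v^*$ within
$\log_2n+1$ steps. Finally, $v^*$ and $h(v^*)$ choose the same edge, so the
connected graph $T$ has at most $n-1$ edges and is a tree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PA}}

We need the degrees only up to a constant factor. For this it is enough to
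apply Markov's inequality to factorial moments, a standard tool for this model
(see M\'ori~\cite{Mor05}).

\begin{lemma}\label{lem:PAdeg}
If $\mu\ge10\log n$, then whp $G\la\Gpa$ satisfies
$\frac\mu6\sqrt{n/i}<d_{v_i}<6\mu\sqrt{n/i}$ for all $i$.
\end{lemma}

\begin{proof}
After round $i$, the degree $d$ of $v_i$ lies in $[\mu,2\mu]$. Then, for
$s=i\mu,\dots,n\mu-1$, it increases by one with probability $d/(2s+1)$. Put
$\sigma=\sum_{s=i\mu}^{n\mu-1}1/(2s+1)$. Comparison with an integral gives
$\sqrt{n/(2i)}\le e^\sigma\le\sqrt{n/i}$.

Let $r=\lfloor\mu/2\rfloor$, and for $d\ge\mu$ define
\[
f(d)=d(d+1)\cdots(d+r-1)\ge d^r,\qquad
g(d)=\frac1{(d-1)(d-2)\cdots(d-r)}\ge d^{-r}.
\]
We have $f(d+1)=(1+r/d)f(d)$ and $g(d+1)=(1-r/d)g(d)$. So step $s$ multiplies
$\E f(d)$ by exactly $1+r/(2s+1)$, and $\E g(d)$ by exactly $1-r/(2s+1)$.
Initially $f(d)\le(3\mu)^r$ and $g(d)\le(\mu/2)^{-r}$. Using $1+x\le e^x$, we
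get
\[
\E[d_{v_i}^{\,r}]\le(3\mu e^\sigma)^r,\qquad
\E[d_{v_i}^{-r}]\le(\mu e^\sigma/2)^{-r}.
\]
By Markov's inequality, $\mu e^\sigma/4<d_{v_i}<6\mu e^\sigma$ except with
probability $2\cdot2^{-r}\le n^{-3}$. Since $4\sqrt2<6$, a union bound over $i$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
Take $H=T$. By Lemma~\ref{lem:PAdeg}, whp $G$ is $36^2$-separated, so
Lemma~\ref{lem:climb} gives the size and stretch with $c=24\cdot36^2$.
Lemma~\ref{lem:PAdeg} also shows that all degrees are $O(\mu\sqrt n)$, and
that~\eqref{eq:avg} is $O(\mu\sum_{i\le n}1/i)=O(\mu\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:UA}}

\begin{proof}[Proof of Theorem~\ref{thm:UA}]
Let $\mu\ge18\log^2n$. The number of edges that $v_i$ receives from later
vertices is a sum of independent indicators. Its mean $\mu\sum_{j=i}^{n-1}1/j$
lies between $\mu\log(n/i)$ and $\mu\log(n/i)+\mu$. By Fact~\ref{fct:chernoff}
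with $\lambda=2\mu\log n$ and $a=\mu$, it is within $\mu$ of this mean except
with probability $2n^{-3}$. As $v_i$ creates at most $\mu$ edges itself, whp
\begin{equation}\label{eq:UAdeg}
\mu(\log(n/i)-1)\le d_{v_i}\le\mu(\log(n/i)+3)\qquad\text{for all }i.
\end{equation}
Then $G$ is $55$-separated, since $55>e^4$. By Lemma~\ref{lem:climb}, whp $T$
is a spanning tree of diameter $O(\log n)$.

Let $H$ consist of $T$ and the edges whose endpoints both have degree above
$D$. Queries to the latter are answered with two degree probes. We have
$D>\mu(\log n-2)$, so by~\eqref{eq:UAdeg} a vertex of degree above $D$ arrived
before time $e^5$. Thus $H$ has $n+O(1)$ edges. Finally,~\eqref{eq:UAdeg} shows
that all degrees are $O(\mu\log n)$, and that~\eqref{eq:avg} is at most
\[
\frac\mu{n-1}\sum_{i=1}^n(\log(n/i)+3)^2
\le2\mu\int_0^1(3-\log x)^2\,dx=O(\mu).\qedhere
\]
\end{proof}

\end{document}
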